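\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remD}{Remark D}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}

\title[Tori and automorphisms of prime order]
{Tori and Automorphisms of Prime Order\\ on Gorenstein del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J50; Secondary 14J26}

\begin{document}

\begin{abstract}
We give a short proof of D.-Q. Zhang's classification of the actions of
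$\ZZ/(p)$, $p\ge5$ prime, on singular Gorenstein del Pezzo surfaces of Picard
number 1. The main point is that on any weak del Pezzo surface dominating
$\PP^2$, an automorphism of order $p$ acting trivially on the Picard group lies
in a torus. This follows from counting blown-up points on lines and conics.
We use no earlier classification of these surfaces, of their negative curves
or of their automorphism groups. Two points of the original statement are
false as printed, and we prove them in corrected form.
\end{abstract}

\maketitle

\section*{Introduction}

The ground field is $\CC$. By a \emph{Gorenstein del Pezzo surface} we mean a
projective surface $Y$ with at worst rational double points and with $-K_Y$
ample. Its minimal resolution is denoted by $\widetilde Y$. This note concerns
automorphisms of prime order $p\ge5$ when $Y$ is singular of Picard number~1.

These were classified by Zhang \cite[Theorems A--C]{Z}. His proof rests on
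Miranda and Persson's tables of extremal rational elliptic surfaces \cite{MP},
on the list of singularity types \cite{MZ}, and on Ye's determination of the
isomorphism classes and of all negative curves \cite{Y}. It also computes five
automorphism groups separately. Later Cheltsov--Prokhorov \cite{CP} and
Martin--Stadlmayr \cite{MS} listed all Gorenstein del Pezzo surfaces with
infinite automorphism group, together with the identity components $\Aut^0$,
and Virin \cite{V} found the full groups. For $K_Y^2\ge2$ the actions can be
read off from these larger classifications.

We proceed in the opposite order. We first show, with no list at hand, that an
element of order $p$ lies in a torus of $\Aut(Y)$. Zhang's numbers $0$, $1$
and $p+1$ are then the numbers of subgroups of order $p$ in a torus of
dimension $0$, $1$ and $2$. It remains to find this dimension for each $Y$.
We do so starting from the fact that $Y$ has topological Euler number~3.

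As in \cite{Z}, a non-trivial \emph{$\ZZ/(p)$-action} is a subgroup of order
$p$ of $\Aut(Y)$, with no preferred generator. Let $n_p(Y)$ be the number of
these up to equivariant isomorphism, that is, up to conjugacy in $\Aut(Y)$.
Let $n_p^0(Y)$ be their number up to conjugacy by $\Aut^0(Y)$. Let $r(Y)$ be
the dimension of a maximal torus of $\Aut(Y)$.

\begin{thmA}
Let $Y$ be a singular Gorenstein del Pezzo surface of Picard number $1$, other
than the quadric cone, and let $p\ge5$ be prime.
\begin{enumerate}
\item We have $r(Y)=0$, $1$ or $2$, and accordingly $n_p^0(Y)=0$, $1$ or
$p+1$. Moreover $n_p(Y)=n_p^0(Y)$, except on two surfaces:
\[
n_p(Y)=\begin{cases}
(p+3)/2&\text{if }\Sing Y=A_3+2A_1,\\
(p+11)/6&\text{if }\Sing Y=3A_2\text{ and }p\equiv1\pmod 3,\\
(p+7)/6&\text{if }\Sing Y=3A_2\text{ and }p\equiv2\pmod 3.
\end{cases}
\]
\item Up to equivariant isomorphism, every non-trivial $\ZZ/(p)$-action on $Y$
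is a subgroup of one of the tori in Examples \ref{ex:sextic}--\ref{ex:quartic}.
Hence it is one of the actions in \cite[Examples 1.1--1.9]{Z}.
\item There is a birational morphism $\mu:\widetilde Y\to\PP^2$. For any such
$\mu$ and any $g\in\Aut(Y)=\Aut(\widetilde Y)$ of order $p$, there is a
projective transformation $\bar g$ with $\mu\circ g=\bar g\circ\mu$.
\end{enumerate}
\end{thmA}

\begin{thmB}
Let $Y$ and $p$ be as in Theorem A. Then $1\le K_Y^2\le6$, and:
\begin{enumerate}
\item If $K_Y^2=6$, then $n_p(Y)=p+1$.
\item If $K_Y^2=5$, then $n_p(Y)=1$.
\item If $K_Y^2=3$ or $4$, then $n_p^0(Y)=p+1$ when $\Sing Y$ is $3A_2$ or
$A_3+2A_1$, and $n_p(Y)=1$ otherwise.
\item If $K_Y^2=2$, then $n_p(Y)=0$ when $\Sing Y=A_7$, and $n_p(Y)=1$
otherwise.
\item If $K_Y^2=1$, then $|-K_Y|$ has at least two singular members. We have
$n_p(Y)=1$ when there are exactly two, and $n_p(Y)=0$ otherwise.
\end{enumerate}
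\end{thmB}

\begin{thmC}
Let $Y$ be a singular Gorenstein del Pezzo surface of Picard number $1$.
\begin{enumerate}
\item These conditions are equivalent:
\begin{enumerate}
\item $\Aut(Y)$ is finite;
\item $|\Aut(Y)|=2^a3^b$ with $1\le a+b\le6$;
\item $K_Y^2=1$ and $|-K_Y|$ has three or more singular members.
\end{enumerate}
\item So are these:
\begin{enumerate}
\item $\Aut(Y)$ is infinite and $\Sing Y\ne A_7$;
\item $\Aut(Y)$ has an element of order $p$ for some prime $p\ge5$;
\item $\Aut(Y)$ has an element of order $p$ for every prime $p\ge5$.
\end{enumerate}
\item If $\Sing Y=A_7$, then
$\Aut(Y)\cong(\mathbf G_a\rtimes\ZZ/(4))\times\ZZ/(2)$.
\end{enumerate}
\end{thmC}

\begin{remD}
We compare the statements and the proof with earlier work. References to
\cite{Z} are to its arXiv version.

(1) Theorems A--C contain the theorems of \cite{Z} with the same letters, with
two necessary corrections. First, \cite{Z} gives $p+1$ actions up to
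equivariant isomorphism for the types $A_3+2A_1$ and $3A_2$. This is the value
of $n_p^0$, not of $n_p$. For instance, on the cubic $xyz=w^3$ a permutation
of $x,y,z$ conjugates the distinct subgroups generated by
$\diag(\zeta,\zeta^{-1},1,1)$ and $\diag(1,\zeta,\zeta^{-1},1)$, where $\zeta$
has order $p$. Second, \cite{Z} asserts that $\Aut(Y)$ is finite for the type
$A_7$. It is known to be infinite \cite{CP,MS}, and the group in
Theorem~C\,(3) was found in \cite{V}.

(2) What we believe to be new is the direct proof of Theorem \ref{th:torus}
and its use as the starting point. The closest result we know is in
\cite[Section 3]{V}. There, for surfaces already known to carry a torus
action, an inspection of the dual graphs in \cite{CP} shows that an
automorphism preserving all negative curves lies in $\Aut^0$. For rational
elliptic surfaces, automorphisms acting trivially on the Picard group are
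classified in \cite{DM}.

(3) Several ingredients are borrowed. Working with stabilizers of infinitely
near points in $\mathrm{PGL}_3$ is the method of \cite{MS}. The solvability of
$\Aut^0$ is observed in \cite[Section 2]{CP}. Example \ref{ex:sextic} comes
from \cite{Z}. Lowering the degree by blowing up a point of a $(-1)$-curve, and
reversing this step, is the device of \cite[Section 3]{Y} and \cite{Z}. The
lists in Theorems \ref{th:one} and \ref{th:list} are known \cite{MP,Y,CP}; we
prove them here instead of quoting them.
\end{remD}

\section{Examples}

A \emph{weak del Pezzo surface} of degree $d$ is a smooth projective surface
$X$ with $-K_X$ nef and $d=K_X^2>0$. We write $e$ for the topological Euler
number. Besides textbook facts on algebraic groups, toric surfaces and Kodaira
fibres, we use only the following; see \cite{D}, \cite{HW} or
\cite[Chapter~8]{Do}.

\begin{itemize}
\item[(F1)] The lattice $\Pic X$ is unimodular of rank $10-d$, and
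$e(X)=12-d$. All negative curves on $X$ are $(-1)$- or $(-2)$-curves.
Contracting the $(-2)$-curves gives a Gorenstein del Pezzo surface $Y$ with
$\widetilde Y=X$, and every $Y$ arises in this way. The group
$\Aut(X)=\Aut(Y)$ is linear algebraic.
\item[(F2)] If $d\le7$, there is a birational morphism $X\to\PP^2$. Contracting
a $(-1)$-curve of $X$ gives a weak del Pezzo surface. If $d\ge2$, so does
blowing up a point lying on no $(-2)$-curve.
\item[(F3)] The surfaces $Y$ of degree 2 are the double planes $w^2=f(x,y,z)$,
where $B=\{f=0\}$ is a reduced quartic with simple singularities. The covering
is given by $|-K_Y|$, and it identifies $\Sing Y$ with $\Sing B$, preserving
types. The surfaces $Y$ of degree 1 are the sextics
$y^2=x^3+a(s,t)x+b(s,t)$ in $\PP(1,1,2,3)$ with at worst rational double
points. Here $|-K_Y|$ is the pencil $(s:t)$. Its general member is smooth, and
its only base point is a smooth point of $Y$, the origin of every member.
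\end{itemize}

We say that $X$ and $Y$ have \emph{rank one} if $Y$ has Picard number 1. This
means that $X$ has $9-d$ curves of self-intersection $-2$, the largest number
possible. In that case $e(Y)=(12-d)-(9-d)=3$. A \emph{tail} is a $(-1)$-curve
having intersection number 1 with the sum of all $(-2)$-curves.

\begin{example}\label{ex:sextic}
For $m\in\{6,4,3,2\}$ put $u=s^{m-1}t$ and consider the following sextic,
where $4\alpha^3+27\beta^2\ne0$.
\[
\begin{array}{c|l|c|l}
m&\text{equation}&\text{fibres}&\Sing Y_{m,d}\text{ for }d=1,\dots,m\\ \hline
6&y^2=x^3+u&II^*,\ II&E_8,\ E_7,\ E_6,\ D_5,\ A_4,\ A_2+A_1\\
4&y^2=x^3+ux&III^*,\ III&E_7+A_1,\ D_6+A_1,\ A_5+A_1,\ A_3+2A_1\\
3&y^2=x^3+u^2&IV^*,\ IV&E_6+A_2,\ A_5+A_2,\ 3A_2\\
2&y^2=x^3+\alpha u^2x+\beta u^3&I_0^*,\ I_0^*&2D_4,\ D_4+3A_1
\end{array}
\]
Resolving the singularities and blowing up the base point gives an elliptic
surface with zero section $O$. Its singular fibres lie over $s=0$ and $t=0$
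and have the types shown. The first contains a chain $C_1,\dots,C_m$, where
$C_i$ has multiplicity $i$, $C_1$ meets $O$, and $C_m$ meets three other
components.

For $1\le d\le m$ contract $O,C_1,\dots,C_{d-1}$ in turn. We get a weak del
Pezzo surface $X_{m,d}$ of degree $d$ and rank one. It resolves a surface
$Y_{m,d}$, whose singularities are read off from the two fibres. On $X_{m,d}$
the curve $C_d$ is a $(-1)$-curve, and it is a tail exactly when $d<m$. The
one-dimensional torus
\[
(s,t,x,y)\mapsto(\lambda s,\lambda^{1-m}t,x,y)
\]
acts on the elliptic surface. Being connected, it preserves each negative
curve, so it acts on every $Y_{m,d}$.
\end{example}

\begin{example}\label{ex:toric}
The cones over the edges of each triangle below define a toric Gorenstein del
Pezzo surface of rank one, with its two-dimensional torus. An edge of lattice
length $n$ gives a point of type $A_{n-1}$. The last column is the group
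$W\subset \mathrm{GL}_2(\ZZ)$ of symmetries of the triangle.
\[
\begin{array}{l|c|l}
\text{vertices}&\Sing Y&W\\ \hline
(-1,-1),\ (2,-1),\ (-1,1)&A_2+A_1&\text{trivial}\\
(-2,-1),\ (2,-1),\ (0,1)&A_3+2A_1&\ZZ/(2),\text{ generated by a reflection}\\
(-1,-1),\ (2,-1),\ (-1,2)&3A_2&S_3
\end{array}
\]
\end{example}

\begin{example}\label{ex:quartic}
The following double planes $w^2=f$ have degree 2 and rank one.
\[
\begin{array}{c|l|c|c}
&f&\Sing Y&\text{weights of }x,y,z\\ \hline
\text{(i)}&y(y^2z-x^3)&E_7&2,0,6\\
\text{(ii)}&z(y^2z-x^3)&A_5+A_2&2,0,6\\
\text{(iii)}&xy(xz-y^2)&D_6+A_1&0,2,4\\
\text{(iv)}&xz(xz-y^2)&2A_3+A_1&0,2,4\\
\text{(v)}&xy(x-y)z&D_4+3A_1&0,0,2
\end{array}
\]
Each $f$ is homogeneous of even weight for the weights shown. These therefore
define a one-dimensional torus in $\Aut(Y)$.
\end{example}

\begin{example}\label{ex:A7}
Let $q=xz-y^2$. The double plane $Y$ given by $w^2=q^2-x^4$ has rank one and
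$\Sing Y=A_7$. We compute its group.

A projective transformation preserving the branch curve preserves the common
tangent $x=0$ of the two conics. So it is an affine map of the plane $x=1$
permuting the parabolas $q=1$ and $q=-1$, and hence it sends $q=z-y^2$ to
$\pm q$. Comparing terms, we see that these transformations are exactly
\[
(x,y,z)\mapsto(x,\ \varepsilon y+cx,\ \varepsilon^2z+2\varepsilon cy+c^2x),
\qquad \varepsilon^4=1,\quad c\in\CC .
\]
They fix $q^2-x^4$, so they lift to $Y$ with $w$ fixed. Together with
$w\mapsto-w$ they give
$\Aut(Y)\cong(\mathbf G_a\rtimes\ZZ/(4))\times\ZZ/(2)$. In particular
$r(Y)=0$.
\end{example}

\section{Proofs of Theorems}

Theorems A, B and C will be deduced from the three results below. The first is
the heart of the proof, and it makes no assumption on the rank.

\begin{theorem}\label{th:torus}
Let $X$ be a weak del Pezzo surface and $\mu:X\to\PP^2$ a birational morphism.
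Let $g\in\Aut(X)$ have prime order $p\ge5$ and act trivially on $\Pic X$. Then
$g$ descends along $\mu$ to a projective transformation, and $g$ lies in a
torus of $\Aut(X)$.
\end{theorem}

\begin{theorem}\label{th:one}
Let $Y$ have rank one and degree $1$.
\begin{enumerate}
\item The pencil $|-K_Y|$ has two, three or four singular members, and $Y$ has
at most four singular points.
\item If there are two singular members, then $Y$ is one of the $Y_{m,1}$.
\item Otherwise $|\Aut(Y)|$ is an even divisor of $96$ or $144$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:list}
Let $Y$ have rank one and degree $d$, where $2\le d\le7$. If $d=2$, then $Y$ is
one of the six surfaces in Examples \ref{ex:quartic} and \ref{ex:A7}. If
$d\ge3$, then $Y\cong Y_{m,d}$ for some $m\ge d$. In particular $\Sing Y$
determines $Y$.
\end{theorem}

We begin in the setting of Theorem \ref{th:torus}. The morphism $\mu$ blows up
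at most eight points, possibly infinitely near, which we call the
\emph{centres}. No curve on $X$ has self-intersection less than $-2$, so
\begin{equation}\tag{$*$}
\text{a line contains at most 3 centres, and a smooth conic at most 6.}
\end{equation}
For the same reason each exceptional curve contains at most one later centre.
Hence the centres over a point $P\in\PP^2$ are the first $k$ points of a smooth
curve germ at $P$. We call this sequence a \emph{jet}. Take affine coordinates
with origin $P$ such that $y=0$ is tangent to the germ. Then the jet is the
same datum as the truncated equation
\[
y=\sum_{2\le i<k}c_ix^i .
\]
For $l\le k$, a curve $y=\varphi(x)$ contains the first $l$ centres exactly
when $\varphi$ agrees with this polynomial modulo $x^l$. We call the jet
\emph{curved} if some $c_i\ne0$, and \emph{straight} otherwise. A group of
projective transformations preserving every jet lifts to $X$.

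Since $g$ is trivial on $\Pic X$, it preserves each negative curve. So it
descends to a projective transformation $\bar g$ of order $p$ which preserves
every jet.

\begin{lemma}\label{lem:jet}
Given a curved jet, there are homogeneous coordinates $(x_0:x_1:x_2)=(1:x:y)$
in which the jet is $y=cx^i$ and $\bar g=\diag(1,\alpha,\alpha^i)$. Here
$i\in\{2,3\}$ and $\alpha$ is a primitive $p$-th root of unity.
\end{lemma}

\begin{proof}
The transformation $\bar g$ is diagonalizable and preserves the origin and the
tangent line of the jet. So we may choose the coordinates above with
$\bar g(x,y)=(\alpha x,\beta y)$. Invariance of the jet says that
$\beta=\alpha^j$ whenever $c_j\ne0$.

Let $i$ be the least index with $c_i\ne0$. The line $y=0$ contains $i$ centres
of the jet, so $i\le3$ by $(*)$. As $\beta=\alpha^i$, the order of $\alpha$ is
$p$. If also $c_j\ne0$ for some $j>i$, then $j\equiv i\pmod p$, and so
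$i+5\le j<k\le8$. This forces $i=2$ and $j=7$. But then the conic $y=c_2x^2$
contains seven centres, contrary to $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:torus}]
We must find a torus in $\mathrm{PGL}_3$ which contains $\bar g$ and preserves
every jet. Let $S$ be the torus of transformations acting by a scalar on each
eigenspace of a matrix representing $\bar g$. It preserves every point and line
that $\bar g$ preserves, and hence every straight jet. If no jet is curved, we
are done.

Otherwise choose a curved jet whose exponent $i$ in Lemma \ref{lem:jet} is
largest, and use the coordinates given there. Put
\[
\lambda(t)=\diag(t^{w_0},t^{w_1},t^{w_2}),\qquad (w_0,w_1,w_2)=(0,1,i).
\]
Then $\bar g=\lambda(\alpha)$ has three distinct eigenvalues. So $S$ is the
diagonal torus, and $\bar g$ fixes only the coordinate points $P_0,P_1,P_2$.
The torus $\lambda(\CC^*)\subset S$ preserves the straight jets and the chosen
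jet, which lies at $P_0$ and is tangent to $P_0P_1$.

Consider any other curved jet. It lies at $P_a$ and is tangent to $P_aP_b$,
where $\{a,b,c\}=\{0,1,2\}$ and $a\ne0$. By Lemma \ref{lem:jet} its equation is
$x_c/x_a=\gamma\,(x_b/x_a)^j$, with $2\le j\le i$. So $\lambda(t)$ preserves it
if and only if $t^N=1$, where
\[
N=(w_c-w_a)-j(w_b-w_a).
\]
We claim that $|N|\le4$. If $i=2$, then $j=2$ and $N=3-3w_b\in\{3,0,-3\}$. If
$i=3$, then the line $P_0P_1$ already contains three centres over $P_0$, so
$a=2$ by $(*)$. For $b=1$ we get $N=2j-3\in\{1,3\}$. For $b=0$ the line
$P_2P_0$ contains $j+1$ centres, so $j=2$ and $N=4$. This proves the claim.

Since $\lambda(\alpha)$ preserves the jet, $p$ divides $N$. As $p\ge5$, we get
$N=0$. Thus $\lambda(\CC^*)$ preserves every jet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}]
(1) Suppose the pencil has $\nu$ nodal and $\kappa$ cuspidal members. The
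blow-up of $Y$ at the base point has Euler number 4 and is fibred by these
members. Hence $\nu+2\kappa=4$, and $2\le\nu+\kappa\le4$. A singular point of
$Y$ is singular on the member through it, and each member has at most one
singular point.

(2) After a linear change of $s,t$, the discriminant $\Delta=4a^3+27b^2$ is a
multiple of $s^nt^{12-n}$ with $6\le n\le11$. The smooth members are
parametrized by $\CC^*$. Their period is a holomorphic map from its universal
cover $\CC$ to the upper half plane, and so is constant. Therefore $a^3$ and
$b^2$ are constant multiples of $\Delta$. So $a$ and $b$ are monomials, with
$a=0$ unless $3\mid n$, and $b=0$ unless $2\mid n$. This leaves $n=10,9,8,6$.
After rescaling $t$, these give the sextics of Example \ref{ex:sextic} with
$m=6,4,3,2$.

(3) The group $\Aut(Y)$ permutes the three or four singular members. The kernel
of this action is trivial on the base $\PP^1$ of the pencil. So it acts
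faithfully on the generic member, fixing its origin. It contains $y\mapsto-y$,
and thus has order 2, 4 or 6. Its index divides $4!$.
\end{proof}

For Theorem \ref{th:list} we first treat degree 2.

\begin{lemma}\label{lem:two}
Let $Y$ have rank one and degree $2$.
\begin{enumerate}
\item $Y$ is one of the six surfaces in Examples \ref{ex:quartic} and
\ref{ex:A7}.
\item Up to automorphisms, $\widetilde Y$ has at most one tail. It has none in
cases {\rm(iv)} and {\rm(v)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From $3=e(Y)=2e(\PP^2)-e(B)$ we get $e(B)=3$. An irreducible curve has
$e\le2$, so $B$ is reducible. In degree at most 3, the irreducible curves with
$e=2$ are lines, conics and cuspidal cubics.

If $B$ has two components, then both have $e=2$ and they meet in a single
point. Two such conics span a pencil containing their doubled common tangent,
which gives Example \ref{ex:A7}. The only lines meeting the cubic $y^2z=x^3$ in
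a single point are $y=0$ and $z=0$, which give (i) and (ii).

If $B$ is a conic and two lines, then the union of the lines meets the conic in
exactly two points. So each line is the chord through these points or the
tangent at one of them. This gives (iii) and (iv).

Four lines have $e=2$, $3$ or $5$, according as no three, exactly three or all
four are concurrent. This gives (v).

(2) A tail has anticanonical degree 1, so it maps isomorphically onto a line
$\ell\subset\PP^2$. Hence $f|_\ell$ is a square, possibly zero. Moreover $\ell$
contains exactly one singular point of $B$, and is preserved by $\Aut^0(Y)$.

In (i)--(iv) the three weights are distinct, so $\ell$ is a coordinate line.
The first two conditions then leave only $y=0$ in (i), $z=0$ in (ii), $x=0$ in
(iii), and no line in (iv). Each of these three lines lies in $B$, so only one
curve maps onto it.

In (v), each component of $B$ contains at least two singular points. Any other
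invariant line meets $B$ with multiplicities 3 and 1. So there is no tail.

In Example \ref{ex:A7} the only invariant line is $x=0$. The two curves
$w=\pm y^2$ over it are exchanged by $w\mapsto-w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:list}]
By Lemma \ref{lem:two} we may assume $d\ge3$. Put $X_d=\widetilde Y$ and choose
a $(-1)$-curve $E_d$ on it. For $j=d,\dots,3$ let $X_{j-1}\to X_j$ be the
blow-up of a general point of $E_j$, with exceptional curve $E_{j-1}$. This
turns $E_j$ into a $(-2)$-curve. So by (F2), $X_{j-1}$ is a weak del Pezzo
surface of rank one and $E_{j-1}$ is a tail. The pair $(X_{j-1},E_{j-1})$
determines $(X_j,E_j)$: contract the tail and take the image of the
$(-2)$-curve that it meets.

By Lemma \ref{lem:two}, $X_2$ has type $E_7$, $D_6+A_1$, $A_5+A_2$ or $A_7$,
and the type determines the pair $(X_2,E_2)$. In the first three cases this
pair is therefore $(X_{m,2},C_2)$, with $m=6,4,3$ respectively. Contracting
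step by step gives $(X_j,E_j)\cong(X_{m,j},C_j)$. Since $C_m$ is not a tail on
$X_{m,m}$, we have $d\le m$ and $Y\cong Y_{m,d}$.

For the type $A_7$ it suffices to exhibit one such pair and contract its tail.
On the sextic with $m=4$, the curve $x=y=0$ passes through both singular points
and misses the base point. It gives a section $O'$ disjoint from $O$, which in
each singular fibre meets the component of multiplicity one not met by $O$. So
on $X_{4,3}$ it is a $(-1)$-curve joining an end of the chain $A_5$ to the
curve $A_1$. Blowing up a general point of $O'$ produces a surface of type
$A_7$ with a tail. Hence $(X_3,E_3)\cong(X_{4,3},O')$. As $O'$ is not a tail,
$d=3$ and $Y\cong Y_{4,3}$.

The thirteen surfaces so obtained have distinct singularity types.
\end{proof}

The last lemma verifies the hypothesis of Theorem \ref{th:torus}. It does not
use Theorem \ref{th:list}.

\begin{lemma}\label{lem:pic}
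If $Y$ has rank one, then any $g\in\Aut(Y)$ of prime order $p\ge5$ acts
trivially on $\Pic\widetilde Y$.
\end{lemma}

\begin{proof}
The canonical class and the $9-d$ curves of self-intersection $-2$ span a
sublattice $L$ of finite index. The symmetry group of a connected Dynkin
diagram has order dividing 6. So it suffices to show that $g$ fixes each
singular point of $Y$.

If it does not, there are at least five singular points of the same type. This
type is $A_1$, since $9-d\le8$. Theorem \ref{th:one}\,(1) excludes $d=1$. So
$(d,\Sing Y)$ is one of
\[
(4,\,5A_1),\quad(3,\,6A_1),\quad(2,\,5A_1+A_2),\quad(2,\,7A_1).
\]
In the first three cases $|\det L|$ is 128, 192 and 192. But it must be a
square, because $\Pic\widetilde Y$ is unimodular. The last case is impossible
because a reduced plane quartic has at most six singular points.
\end{proof}

\begin{proof}[Proof of Theorems A, B and C]
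The quadric cone is toric of degree 8, so Theorem C is clear for it. Any other
singular $Y$ of rank one has degree $d\le7$, and (F2) gives a birational
morphism $\mu:\widetilde Y\to\PP^2$. Put $G=\Aut(Y)$, and let $T$ be a maximal
torus of $G$, of dimension $r$.

\smallskip
\emph{Reduction to the torus.} By Lemma \ref{lem:pic} and
Theorem \ref{th:torus}, Theorem A\,(3) holds and every subgroup of order $p$
lies in a torus. The connected group $G^0$ also descends along $\mu$ and fixes
every centre. It thus preserves the first centre and the line through the first
two. So $G^0$ lies in a Borel subgroup of $\mathrm{PGL}_3$; it is solvable, and
$r\le2$.

In a connected solvable group all maximal tori are conjugate, and
$G^0=U\rtimes T$ with $U$ unipotent \cite[\S19.3]{H}. Hence every subgroup of
order $p$ is $G^0$-conjugate to a subgroup of $T$. That subgroup is unique,
since the projection $G^0\to T$ is invariant under conjugation. Therefore
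\[
n_p^0(Y)=\frac{p^r-1}{p-1}\in\{0,\ 1,\ p+1\}.
\]

\smallskip
\emph{The value of $r$.} If $d=1$ and $|-K_Y|$ has three or more singular
members, then $G$ is finite by Theorem \ref{th:one}\,(3). Its order divides
$2^5\cdot3$ or $2^4\cdot3^2$ and is even. If $\Sing Y=A_7$, then $d=2$ and $G$
is the infinite group of Example \ref{ex:A7}. In both cases $r=0$. In all other
cases, Theorems \ref{th:one} and \ref{th:list} place $Y$ in
Example \ref{ex:sextic} or \ref{ex:quartic}, so $r\ge1$. This proves Theorem~C.

Suppose $r=2$, so that $Y$ and $\widetilde Y$ are toric. The ample Cartier
divisor $-K_Y$ is then the sum of three curves, whence $d\ge3$ and
$Y\cong Y_{m,d}$. All negative curves of $\widetilde Y$ lie in the boundary
cycle, so none meets three others. If $d<m$, then $C_m$ does meet three others.
So $d=m$, and $\Sing Y$ is $A_2+A_1$, $A_3+2A_1$ or $3A_2$. Conversely, a
surface of one of these types is the toric surface of Example \ref{ex:toric},
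by the uniqueness in Theorem \ref{th:list}.

Thus, whenever $r\ge1$, one of Examples \ref{ex:sextic}--\ref{ex:quartic}
exhibits a maximal torus of $G$. The surfaces with $r=1$ are those of
\cite[Examples 1.1--1.4 and 1.9]{Z}, and each has only one action up to
conjugacy. The surfaces with $r=2$ are those of \cite[Examples 1.6--1.8]{Z},
where all subgroups of order $p$ of a two-dimensional torus are listed. This
proves Theorem~A\,(2).

\smallskip
\emph{Conjugacy in $G$.} If $r\le1$, then clearly $n_p=n_p^0$. Let $r=2$.
Conjugacy of maximal tori gives $G=G^0N_G(T)$. So $n_p(Y)$ is the number of
orbits of $N_G(T)$ on the subgroups of order $p$ of $T$, that is, on the $p+1$
lines in $\mathbf F_p^2$. The normalizer acts through the symmetry group $W$ of
the fan, given in Example \ref{ex:toric}. A reflection fixes two lines. An
element of order 3 has characteristic polynomial $t^2+t+1$, so it fixes
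$\delta=2$ lines if $p\equiv1\pmod3$, and $\delta=0$ lines otherwise. By
Burnside's formula, the numbers of orbits for $W=1$, $\ZZ/(2)$ and $S_3$ are
\[
p+1,\qquad\frac{(p+1)+2}{2},\qquad\frac{(p+1)+3\cdot2+2\delta}{6}.
\]
This completes Theorem A\,(1). Theorem B follows from it and the values of $r$
found above.
\end{proof}

\begin{thebibliography}{MP}

\bibitem[CP]{CP} I. Cheltsov and Yu. Prokhorov, Del Pezzo surfaces with
infinite automorphism groups, Algebr. Geom. \textbf{8} (2021), 319--357;
arXiv:2007.14202.

\bibitem[D]{D} M. Demazure, Surfaces de Del Pezzo, II--V, in: S\'eminaire sur
les Singularit\'es des Surfaces, Lecture Notes in Math. \textbf{777}, Springer,
1980.

\bibitem[Do]{Do} I. Dolgachev, Classical Algebraic Geometry: A Modern View,
Cambridge Univ. Press, 2012.

\bibitem[DM]{DM} I. Dolgachev and G. Martin, Automorphism groups of rational
elliptic and quasi-elliptic surfaces in all characteristics, arXiv:2101.05246.

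\bibitem[H]{H} J. E. Humphreys, Linear Algebraic Groups, Graduate Texts in
Math. \textbf{21}, Springer, 1975.

\bibitem[HW]{HW} F. Hidaka and K. Watanabe, Normal Gorenstein surfaces with
ample anti-canonical divisor, Tokyo J. Math. \textbf{4} (1981), 319--330.

\bibitem[MP]{MP} R. Miranda and U. Persson, On extremal rational elliptic
surfaces, Math. Z. \textbf{193} (1986), 537--558.

\bibitem[MS]{MS} G. Martin and C. Stadlmayr, Weak del Pezzo surfaces with
global vector fields, arXiv:2007.03665.

\bibitem[MZ]{MZ} M. Miyanishi and D.-Q. Zhang, Gorenstein log del Pezzo
surfaces of rank one, J. Algebra \textbf{118} (1988), 63--84.

\bibitem[V]{V} N. Virin, Automorphisms of Du Val del Pezzo surfaces,
arXiv:2312.08498.

\bibitem[Y]{Y} Q. Ye, On Gorenstein log del Pezzo surfaces, Japan. J. Math.
\textbf{28} (2002), 87--136; arXiv:math/0109223.

\bibitem[Z]{Z} D.-Q. Zhang, Automorphisms of finite order on Gorenstein del
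Pezzo surfaces, Trans. Amer. Math. Soc. \textbf{354} (2002), 4831--4845;
arXiv:math/0202131.

\end{thebibliography}

\end{document}
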